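\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\kdim}{\operatorname{kdim}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\keywords{Derived categories, decomposition of the diagonal, Chow motives}
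\subjclass[2020]{14F08, 14C15, 14C35, 14E08}

\begin{document}

\title[Derived categories and the decomposition of the diagonal]{Derived categories and the decomposition of the diagonal for threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setlength{\parskip}{.09 in}

\maketitle

\section{Introduction}

Unless we say otherwise, varieties are smooth, projective and defined over $\CC$, and $\D(X)$ is the bounded derived category of coherent sheaves on $X$. Two conditions are commonly used to test the rationality of a variety $X$ of dimension $n$. The first is the existence of a \emph{decomposition of the diagonal}
$$\Delta_X = X \times x + Z \quad \text{in } \CH^n(X \times X),$$
with integer coefficients, where $x$ is a point and $Z$ is supported on $D \times X$ for a divisor $D$. It is equivalent to the universal triviality of $\CH_0(X)$. The second is \emph{categorical representability in codimension two} \cite{BB}. It asks for a semiorthogonal decomposition of $\D(X)$ each of whose components is equivalent to an admissible subcategory of $\D(S)$, for some $S$ of dimension at most $n-2$.\footnote{Equivalences between admissible subcategories are understood to come from the dg enhancements, so that they are given by kernels. For an embedding of all of $\D(S)$, a kernel always exists by \cite{Or1}.}

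The problem of comparing these two conditions was put forward by Auel and Bernardara \cite{AB}, who treated surfaces. We solve it for threefolds and for a large class of fourfolds, by showing that the first condition can be read off from the derived category. Write $K(X)$ for the Grothendieck group of $X$, and compose classes on products as one composes Fourier-Mukai kernels. Let $\kdim X$ be the smallest $d$ for which there is an identity
\begin{equation}\label{factor}
[\OO_{\Delta_X}] = \sum_i g_i \circ f_i, \qquad f_i \in K(X \times S_i), \quad g_i \in K(S_i \times X),
\end{equation}
with $\dim S_i \leq d$ for all $i$. This number depends only on the $K$-motive of $X$, and hence only on $\D(X)$. Our main result is the following.

\begin{theoremalpha}\label{main}
Let $X$ be a variety of dimension $n \geq 2$.

\noindent
(1) If $X$ has a decomposition of the diagonal, then $\kdim X \leq n-2$.

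\noindent
(2) Conversely, $\kdim X \leq n-2$ implies that $X$ has a decomposition of the diagonal in each of the following cases:
\begin{itemize}
\item[(a)] $n = 3$ and $H^1(X, \OO_X) = 0$;
\item[(b)] $n = 4$, $\CH_0(X) = \ZZ$, and $H_1(X, \ZZ) = H^3(X, \ZZ) = 0$.
\end{itemize}
\end{theoremalpha}

The substance lies in (2); part (1) transposes to $K$-theory a result of Shen \cite{Sh} on Chow groups. The hypothesis in (a) is necessary for a decomposition to exist. Case (b) covers all rationally connected fourfolds with $H^3(X,\ZZ) = 0$, for instance all Fano complete intersections in projective space.

\begin{corollaryalpha}\label{representable}
Let $X$ be as in (a) or (b). If $X$ is categorically representable in codimension two, then it has a decomposition of the diagonal.
\end{corollaryalpha}

\begin{corollaryalpha}\label{invariance}
Suppose that $\D(X) \simeq \D(Y)$ and that $X$ has a decomposition of the diagonal. If $Y$ is any threefold, or a fourfold as in (b), then $Y$ has one as well.
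\end{corollaryalpha}

\begin{proof}[Proof of the corollaries]
Given a semiorthogonal decomposition, $[\OO_{\Delta_X}]$ is the sum of the classes of the kernels of the projection functors (see \cite{GO}, \S4). If a component is admissible in $\D(S)$, its kernel is a composition of kernels on $X \times S$ and $S \times X$. Representability in codimension two therefore gives $\kdim X \leq n-2$, and Corollary \ref{representable} follows.

In Corollary \ref{invariance}, the two varieties have the same dimension $n$, and $\kdim Y = \kdim X \leq n-2$ by Theorem \ref{main}(1). Moreover $H^1(X, \OO_X) = 0$, and the dimension of this space is a derived invariant by Popa-Schnell \cite{PS}, Corollary B. Thus Theorem \ref{main}(2) applies to $Y$.
\end{proof}

Orlov \cite{Or2} conjectured that derived equivalent varieties have isomorphic Chow motives with rational coefficients. With integer coefficients this is false for Calabi-Yau threefolds, whose Brauer groups can differ \cite{Ad}. For rationally connected threefolds, our method gives the integral statement.

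\begin{theoremalpha}\label{motives}
Let $X$ and $Y$ be rationally connected threefolds with $\D(X) \simeq \D(Y)$. Then the Chow motives of $X$ and $Y$ with integer coefficients are isomorphic.
\end{theoremalpha}

The closest earlier result is due to Gorchinskiy \cite{Go}. He showed that a threefold whose $K$-motive is a sum of unit motives, for example one with a full exceptional collection, has an integral Chow motive of Lefschetz type. Over $\CC$ this is the case $\kdim X = 0$ of (a). For surfaces with a full exceptional collection, see Vial \cite{Vi}. For a cubic fourfold whose Kuznetsov component is the derived category of a K3 surface, the conclusion of Corollary \ref{representable} is contained in Voisin's theorem on special cubics \cite{V3}, whose proof uses the geometry of cubics. Hypotheses like those in (b) also occur in Mboro's study \cite{Mb} of varieties whose $\CH_0$ is universally supported on a surface.

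There are two obstacles to deducing a relation between cycles from \eqref{factor}. The classes $f_i$ and $g_i$ need not respect the filtration by codimension, and passing from Chow groups to $K$-theory loses torsion, which is where the obstruction to decomposing the diagonal lives. Both are dealt with in \S2, by means of the theorems of Bloch-Srinivas and Rost-Voevodsky. As in \cite{Go}, we study the lost torsion through the Brown-Gersten-Quillen spectral sequence. The new point in dimension four is that on $X \times X$ it forms an ideal of correspondences of square zero. The proofs of the theorems are in \S3, and Remark \ref{applications} contains further applications, including an extension of Gorchinskiy's theorem to fourfolds.

Corollary \ref{representable} fails for rationally connected fourfolds if $H^3(X,\ZZ)$ is allowed to have torsion, and its analogue fails in high dimension (see Remark \ref{sharp}). Our argument leaves open the following intermediate case.

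\noindent
{\bf Question.}
\emph{Does Corollary \ref{representable} hold for rationally connected fourfolds for which $H^3(X,\ZZ)$ is torsion-free but nonzero?}

\section{Torsion cycles on products}

We begin by recalling the tools. The first two lemmas below are close to results of Colliot-Th\'el\`ene-Raskind \cite{CTR} and Colliot-Th\'el\`ene \cite{CT}; we prove them in the form in which they will be used.

For a variety $W$, let $F^p K(W)$ be the filtration by codimension of support. The assignment $Z \mapsto [\OO_Z]$ defines a surjection
$$\varphi \colon \CH^p(W) \to \gr^p K(W).$$
It is bijective for $p \leq 2$, and in general its kernel is killed by $(p-1)!$. Both the filtration and $\varphi$ are compatible with products, pull-backs and push-forwards (see \cite{SGA}, Exp.~0, and \cite{Fu}, Examples 15.1.5 and 15.3.6). In particular, if $f \in F^a K(X \times S)$ and $g \in F^b K(S \times Y)$, then
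$$g \circ f \in F^{a+b-\dim S} K(X \times Y),$$
and $\varphi$ respects composition. A cycle or $K$-class on a product will be called \emph{split} if it is a sum of exterior products. Composing a split class with any other class gives a split class.

\begin{theorem}[\cite{BS}, Proposition 1 and Theorem 1; \cite{Mu}]\label{BS}
Let $W$ be a variety with $\CH_0(W) = \ZZ$, and let $w \in W$.

\noindent
(1) There are an integer $N > 0$, a morphism $j \colon D \to W$ from a disjoint union of varieties of dimension $\dim W - 1$, and a cycle $Z$ on $W \times D$, such that
$$N \Delta_W = N (w \times W) + (\id \times j)_* Z.$$

\noindent
(2) The Abel-Jacobi map is an isomorphism from $\CH^2(W)_{\rm hom}$ to the intermediate Jacobian $J(W)$ of $H^3(W)$.
\end{theorem}

We will mostly work with varieties satisfying
\begin{equation}\tag{$*$}
\CH_0(X) = \ZZ \quad \text{and} \quad H_1(X, \ZZ) = 0.
\end{equation}
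Rationally connected varieties have this property, and it is preserved by products. It implies $H^1(X, \OO_X) = H^2(X, \OO_X) = 0$, so that $\Pic(X) = H^2(X,\ZZ)$, and this group is free. If in addition $H^3(X,\ZZ) = 0$, then $H_2(X,\ZZ)$ is free, $H^2(X, \ZZ/m) = \Pic(X)/m$, and $\CH^2(X)$ injects into $H^4(X,\ZZ)$.

For a smooth scheme $W$ over a field containing $\CC$, we write $H^{p,q}(W)$ and $H^{p,q}(W,\ZZ/m)$ for motivic cohomology \cite{MVW}. One has
$$H^{2q,q}(W) = \CH^q(W), \qquad H^{2q-1,q}(W) = H^{q-1}(W, \KK_q), \qquad H^{1,1}(W) = \OO(W)^*,$$
and the motivic cohomology of a field vanishes for $p > q$. The Bockstein map
$$\delta \colon H^{p-1,q}(W, \ZZ/m) \to H^{p,q}(W)$$
kills the reductions of integral classes, and its image is the $m$-torsion subgroup. A primitive $m$-th root of unity $\zeta$ identifies $\mu_m$ with $\ZZ/m$. It also gives a class $\tau \in H^{0,1}(\CC, \ZZ/m)$, whose \'etale class is $1$ and which satisfies $\delta \tau = \zeta$.

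\begin{theorem}[Rost-Voevodsky, \cite{Voe}]\label{BL}
The natural map
$$H^{p,q}(W, \ZZ/m) \to H^p_{\text{\rm \'et}}(W, \ZZ/m)$$
is bijective for $p \leq q$ and injective for $p = q+1$.
\end{theorem}

\begin{lemma}\label{kunneth}
Let $X$ satisfy $(*)$, and let $T$ be a variety. Suppose that either $H^3(X,\ZZ) = 0$, or $T$ also satisfies $(*)$. Then every class in $\CH^2(T \times X)$ is split.
\end{lemma}

\begin{proof}
Fix $t \in T$ and $x \in X$, and let $z \in \CH^2(T \times X)$. After subtracting pull-backs from the factors, we may assume that $z$ restricts to zero on $t \times X$ and on $T \times x$.

Suppose first that $T$ satisfies $(*)$. The K\"unneth formula gives
$$H^4(T \times X, \ZZ) = H^4(T,\ZZ) \oplus \bigl( \Pic(T) \otimes \Pic(X) \bigr) \oplus H^4(X,\ZZ),$$
as well as $J(T \times X) = J(T) \times J(X)$. Subtracting exterior products of divisors makes $z$ homologically trivial, and does not change its restrictions to the two slices. Its Abel-Jacobi invariant then vanishes, so $z = 0$ by Theorem \ref{BS}(2).

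Suppose now that $H^3(X,\ZZ) = 0$, and put $k = \CC(T)$. We claim that
$$\CH^2(X_k) \to \CH^2(X_{\bar k})$$
is injective. The kernel is torsion, so it is enough to show that an element $v$ of the kernel which is killed by a prime $\ell$ is zero. Write $v = \delta y$, with $y \in H^{3,2}(X_k, \ZZ/\ell)$. By Theorem \ref{BL}, $y$ is determined by its \'etale class. Apply the K\"unneth formula to $U \times X$ for open sets $U \subseteq T$, and pass to the limit. Since $H^1(X, \ZZ/\ell) = 0$, we get, with coefficients in $\ZZ/\ell$,
$$H^3_{\text{\rm \'et}}(X_k) = H^3(k) \oplus \bigl( H^1(k) \otimes H^2(X) \bigr) \oplus H^3(X).$$
The first component of $y$ is its restriction to $x$, which vanishes because $H^{3,2}(k, \ZZ/\ell) = 0$. The second summand is $k^* \otimes \Pic(X)/\ell$. It comes from integral classes, so we can remove the second component without changing $v$.

The \'etale class of $y$ is now the pull-back of some $c \in H^3(X, \ZZ/\ell)$. For small enough $U$, the class $y$ extends to $U \times X$ with the same property. Restricting to a closed point of $U$, we find $y_0 \in H^{3,2}(X, \ZZ/\ell)$ with \'etale class $c$, and then $y$ is the pull-back of $y_0$. Hence $v$ comes from $\CH^2(X)$. That group injects into $\CH^2(X_{\bar k})$ since $\CC$ is algebraically closed, so $v = 0$ as claimed.

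The image of $z$ in $\CH^2(X_{\bar k})$ is algebraically equivalent to $z|_{t \times X} = 0$. There is an isomorphism $\bar k \simeq \CC$ over a finitely generated field of definition of $X$, and $\CH^2(X)_{\rm hom} = 0$, so this image is zero. By the claim, $z$ vanishes on $X_k$. It is therefore a combination of prime divisors on subvarieties $D \times X$, with $D \subset T$ a possibly singular prime divisor. Those lying over the singular locus of $D$ have the form $D' \times X$. The others lift to $\widetilde D \times X$, for a resolution $\widetilde D$ of $D$, and are split because $\Pic(\widetilde D \times X) = \Pic(\widetilde D) \oplus \Pic(X)$.
\end{proof}

Divisors on $T \times X$ are split as soon as $H^1(X, \OO_X) = 0$. Subtracting lifts of split cycles one codimension at a time, we obtain:

\begin{corollary}\label{Ksplit}
If $H^1(X, \OO_X) = 0$, every class in $K(T \times X)$ is split modulo $F^2$. Under the hypotheses of Lemma \ref{kunneth}, every class is split modulo $F^3$.
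\end{corollary}

The kernel of $\varphi$ is described by the Brown-Gersten-Quillen spectral sequence.

\begin{theorem}[\cite{Qu}, \S7; \cite{Gi}, \S\S7--8; \cite{GS}]\label{BGQ}
For every variety $W$ there is a spectral sequence
$$E_2^{p,-q} = H^p(W, \KK_q) \Longrightarrow K_{q-p}(W),$$
in which $E_2^{p,-p} \to E_\infty^{p,-p}$ is the map $\varphi$. It is multiplicative, and compatible with flat pull-back and proper push-forward.
\end{theorem}

Thus the kernel of $\varphi$ on $\CH^p(W)$ is produced by the differentials that start from the groups $H^{q-1}(W, \KK_q) = H^{2q-1,q}(W)$ with $1 \leq q < p$. We say that a class \emph{survives} if all differentials vanish on it. Algebraic cycles and constants in $H^0(W, \KK_1) = \CC^*$ survive, and hence so do their products. It also follows that $d_2$ commutes, up to sign, with the action of Chow correspondences.

\begin{lemma}\label{codim3}
Let $W = X \times Y$, where each factor satisfies $(*)$ and either is a threefold or has $H^3(-,\ZZ) = 0$. Then $\varphi$ is injective on $\CH^3(W)$, and its kernel on $\CH^4(W)$ is the image of $d_2 \colon H^{5,3}(W) \to \CH^4(W)$.
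\end{lemma}

\begin{proof}
We have to show that every $\xi \in H^{3,2}(W)$ survives. The image $A \subseteq H^{3,2}(W)$ of $\Pic(W) \otimes \CC^*$ is a divisible group of surviving classes. Let the identity in Theorem \ref{BS}(1) act on $\xi$. Since $\xi$ restricts to zero at $w$, we get $N \xi = j_*(Z_* \xi)$. Here $Z_* \xi \in H^{1,1}(D)$ is a locally constant function, so $N \xi \in A$. As $A$ is divisible, we may assume that $\xi$ is torsion.

Then $\xi = \delta y$ for some $m$ and some $y \in H^{2,2}(W, \ZZ/m)$. By Theorem \ref{BL} and $(*)$, this group is
$$H^2(W, \ZZ/m) = H^2(X, \ZZ/m) \oplus H^2(Y, \ZZ/m).$$
We are thus reduced to a class $\delta y$ on one of the factors, say $X$. If $X$ is a threefold, the only differential that can be nonzero sends $\delta y$ to a torsion element of $\CH^3(X) = \ZZ$, so it vanishes. If $H^3(X,\ZZ) = 0$, then $y = \tau \cdot L$ for some $L \in \Pic(X)$, and $\delta y = \zeta \cdot L$ survives.
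\end{proof}

We do not know whether $\varphi$ is injective in codimension four, but the next lemma is an adequate substitute. Bockstein maps are used in a related way in work on Rost nilpotence \cite{RS}.

\begin{lemma}\label{squarezero}
Let $X$ be a fourfold satisfying $(*)$, with $H^3(X,\ZZ) = 0$. If $\nu, \nu' \in \CH^4(X \times X)$ lie in the kernel of $\varphi$, then $\nu \circ \nu' = 0$.
\end{lemma}

\begin{proof}
Put $W = X \times X$. We first show that $d_2$ vanishes on the torsion subgroup of $H^{5,3}(W)$. A torsion class has the form $\delta y$, with $y \in H^{4,3}(W, \ZZ/m)$. Let $y_1$ and $y_2$ be the restrictions of $y$ to $X \times x$ and $x \times X$, and write
$$y = p_1^* y_1 + p_2^* y_2 + y'.$$
The classes $d_2(\delta y_i)$ are torsion in $\CH^4(X) = \ZZ$, hence zero. The class $y'$ vanishes on both slices, so its image in $H^4(W, \ZZ/m)$ comes from the smash product $X \wedge X$. The reduced homology of $X$ starts in degree two, and therefore
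$$H^4(X \wedge X, \ZZ/m) = \operatorname{Hom} \bigl( H_2(X,\ZZ) \otimes H_2(X,\ZZ), \ZZ/m \bigr).$$
Since $H_2(X,\ZZ)$ is free with dual $\Pic(X)$, this group is generated by exterior products of divisors. The injectivity in Theorem \ref{BL} now gives $y' = \tau \cdot z$ for some $z \in \CH^2(W)$. Thus $\delta y' = \zeta \cdot z$ survives, and $d_2(\delta y) = 0$.

By Lemma \ref{codim3}, we have $\nu' = d_2 \xi$ for some $\xi \in H^{5,3}(W)$. The class
$$\nu \circ \xi = p_{13*}(p_{12}^* \xi \cdot p_{23}^* \nu) \in H^{5,3}(W)$$
is torsion, because $6\nu = 0$. Consequently $\nu \circ \nu' = \pm\, d_2(\nu \circ \xi) = 0$.
\end{proof}

\section{Proof of the main results}

Corollary \ref{Ksplit} allows us to push kernels into the correct step of the filtration, at the cost of a split error term. The following lemma takes care of that term.

\begin{lemma}\label{leading}
Let $X$ satisfy $(*)$, and suppose that either $n = \dim X = 3$, or $n = 4$ and $H^3(X,\ZZ) = 0$. If $P \in F^n K(X \times X)$ is split, then its class in $\gr^n$ is $\varphi(\pi)$ for a split cycle $\pi \in \CH^n(X \times X)$.
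\end{lemma}

\begin{proof}
It suffices to write $P$ as a sum of classes in the groups $F^j K(X) \boxtimes F^{n-j} K(X)$. Choose a basis $L_1, \ldots, L_\rho$ of $\Pic(X)$, with lifts $\lambda_i \in F^1 K(X)$. Since $K(X)$ is generated by $1$, the $\lambda_i$ and $F^2$, we have
$$P = 1 \boxtimes b + a \boxtimes 1 + P_1 + P_2, \qquad P_1 = \sum_i (\lambda_i \boxtimes b_i + a_i \boxtimes \lambda_i),$$
where $a, b_i \in F^1$, $a_i \in F^2$ and $P_2 \in F^2 \boxtimes F^2$. Restriction to $x \times X$ shows that $b \in F^n$, and restriction to $X \times x$ then shows that $a \in F^n$. As $n \leq 4$, every term other than $P_1$ has the required form, and $P_1 \in F^n$.

The class of $P_1$ in $\gr^2 = \CH^2(X \times X)$ is $\sum_i L_i \times c_1(b_i)$, so this cycle is zero. Taking its cohomology class gives $c_1(b_i) = 0$, that is, $b_i \in F^2$. This finishes the proof when $n = 3$.

When $n = 4$, let $\bar a_i, \bar b_i \in \CH^2(X)$ be the classes of $a_i, b_i$. Lemma \ref{codim3} shows that
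$$\sum_i (L_i \times \bar b_i + \bar a_i \times L_i) = 0 \quad \text{in } \CH^3(X \times X).$$
In integral cohomology, $(H^2 \otimes H^4) \oplus (H^4 \otimes H^2)$ injects into $H^6(X \times X)$, and the $L_i$ form a basis of $H^2$. Hence $\bar a_i$ and $\bar b_i$ vanish in $H^4(X,\ZZ)$, and so in $\CH^2(X)$. This means that $a_i, b_i \in F^3$.
\end{proof}

We now prove Theorem \ref{main}, beginning with part (2). Assume that \eqref{factor} holds with $\dim S_i \leq n-2$. Multiplying the $S_i$ by projective spaces, we can arrange that $\dim S_i = n-2$. By Corollary \ref{Ksplit}, in both cases (a) and (b) there are classes
$$f_i' \in F^{n-1} K(X \times S_i), \qquad g_i' \in F^{n-1} K(S_i \times X)$$
such that $f_i - f_i'$ and $g_i - g_i'$ are split.

Let us check that $(*)$ holds in case (a), where the $S_i$ are curves. For $x, x' \in X$, the class $[\OO_x] - [\OO_{x'}]$ is killed by every split correspondence. It is also killed by $f_i'$, since $F^2 K(S_i) = 0$. By \eqref{factor} it is zero, and so $2(x - x') = 0$ in $\CH_0(X)$. The group of zero-cycles of degree zero is divisible, so $\CH_0(X) = \ZZ$.

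Next let $L$ be a torsion line bundle on $X$. The class $v = [L] - 1$ has zero Chern character, hence is torsion. Therefore $f_i(v)$ lies in the divisible subgroup $\Pic^0(S_i)$ of $K(S_i)$. By \eqref{factor}, $L = \det v$ belongs to a divisible subgroup of $\Pic(X)$. But $\Pic(X)$ is finitely generated, so $L$ is trivial. Together with $b_1(X) = 0$, this gives $H_1(X,\ZZ) = 0$.

From here on we treat the two cases together. The identity \eqref{factor} becomes
$$[\OO_{\Delta_X}] = P + \sum_i g_i' \circ f_i'$$
with $P$ split. Since $2(n-1) - (n-2) = n$, each $g_i' \circ f_i'$ lies in $F^n$, and hence so does $P$. Let $\pi$ be the split cycle given by Lemma \ref{leading}, and let $\alpha_i$, $\beta_i$ be cycles of codimension $n-1$ that represent $f_i'$, $g_i'$ in $\gr^{n-1}$. Then
$$\nu = \Delta_X - \pi - \sum_i \beta_i \circ \alpha_i \in \CH^n(X \times X)$$
belongs to the kernel of $\varphi$. If $n = 3$, Lemma \ref{codim3} gives $\nu = 0$; if $n = 4$, Lemma \ref{squarezero} gives $\nu \circ \nu = 0$. In either case
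\begin{equation}\label{chow}
\Delta_X = (\Delta_X + \nu) \circ (\Delta_X - \nu) = \pi' + \sum_i \beta_i' \circ \alpha_i,
\end{equation}
where $\pi' = (\Delta_X + \nu) \circ \pi$ is split and $\beta_i' = (\Delta_X + \nu) \circ \beta_i$.

The cycle $\alpha_i$ on $X \times S_i$ has dimension $n-1$, so its support does not dominate $X$. Thus $\beta_i' \circ \alpha_i$ is supported on $D \times X$ for some divisor $D$. The same is true of all the terms of $\pi'$, apart from a term $X \times z$ with $z \in \CH_0(X)$. Pushing \eqref{chow} forward to the first factor shows that $\deg z = 1$, so $z$ is the class of a point. Hence \eqref{chow} is a decomposition of the diagonal, which proves (2).

For part (1), let $I \subseteq K(X \times X)$ be the set of sums of classes that factor through varieties of dimension at most $n-2$. It is a two-sided ideal for composition, and contains the split classes. The elements of $F^{n+1} K(X \times X)$ are nilpotent, so it is enough to find an element of $I$ congruent to $[\OO_{\Delta_X}]$ modulo $F^{n+1}$.

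Write $\Delta_X = X \times x + \sum_k m_k Z_k$, where the $Z_k$ are irreducible and do not dominate the first factor. Let $u_k \colon T_k \to X$ be a resolution of $p_1(Z_k)$, so that $\dim T_k \leq n-1$. Let $h_k \in K(T_k \times X)$ be $m_k$ times the class of the structure sheaf of the strict transform of $Z_k$. Regarding $u_k^*$ and $u_{k*}$ as correspondences, we have
$$[\OO_{\Delta_X}] \equiv [\OO_{X \times x}] + \sum_k h_k \circ u_k^* \pmod{F^{n+1}}.$$
Composing this congruence with its transpose, we find that $[\OO_{\Delta_X}]$ is congruent to the sum of a split class and
$$\sum_{k,l} h_k \circ (u_k^* \circ u_{l*}) \circ {}^t h_l.$$
The middle factor is $(u_l \times u_k)^* [\OO_{\Delta_X}] \in F^n K(T_l \times T_k)$, so it is a combination of sheaves with support of dimension at most $n-2$. By resolution of singularities and induction on the dimension of the support, it is a combination of classes $(r,s)_* [\OO_S]$, with $\dim S \leq n-2$ and $(r,s) \colon S \to T_l \times T_k$ a morphism. Such a class equals $s_* \circ r^*$, and factors through $S$. This completes the proof of Theorem \ref{main}.

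We turn to Theorem \ref{motives}. Let $X$ be a rationally connected threefold, and keep the notation $L_i$, $\lambda_i$ from Lemma \ref{leading}. By Voisin \cite{V1}, integral Hodge classes of degree four on a uniruled threefold are algebraic. Since $H^2(X, \OO_X) = 0$, there are thus one-cycles $C_j$ with $L_i \cdot C_j = \delta_{ij}$. The projector
$$\pi_X = x \times X + \sum_i C_i \times L_i + \sum_i L_i \times C_i + X \times x$$
splits off $\mathbf{1} \oplus \LL^{\oplus \rho} \oplus (\LL^2)^{\oplus \rho} \oplus \LL^3$ from the Chow motive of $X$, where $\LL$ is the Lefschetz motive. The numerical Grothendieck group has rank $2 + 2\rho$, so $\rho$ is the same for $X$ and $Y$. It remains to compare the summands defined by $\Delta_X - \pi_X$ and $\Delta_Y - \pi_Y$.

Choose lifts $\kappa_i \in F^2 K(X)$ of the $C_i$, and let $\Lambda \subseteq K(X)$ be the lattice with basis $1, \lambda_i, \kappa_i, [\OO_x]$. The Gram matrix of the pairing $\chi(a \cdot b)$ on $\Lambda$ is block anti-triangular, with identity blocks on the antidiagonal. In particular it is unimodular, and the dual basis has leading terms $x, C_i, L_i, X$. Put $P_X = \sum_b b^\vee \boxtimes b$, where $b$ runs over the basis and $b^\vee$ over the dual basis. This is a symmetric idempotent in $F^3 K(X \times X)$, with leading term $\pi_X$.

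The complementary idempotent $Q_X = [\OO_{\Delta_X}] - P_X$ maps $K(X)$ onto $\Lambda^\perp$. A class in $\Lambda^\perp$ has rank zero, and its first Chern class has degree zero on every $C_i$. Hence $\Lambda^\perp \subseteq F^2$. With the same notation on $Y$, we conclude that
\begin{equation}\label{sandwich}
Q_Y \circ (a \boxtimes b) \circ Q_X = Q_X(a) \boxtimes Q_Y(b) \in F^4 K(X \times Y)
\end{equation}
for all $a$ and $b$. The same holds for any ordered pair chosen from $X$ and $Y$.

Now let $e \in K(X \times Y)$ and $e' \in K(Y \times X)$ be the classes of the kernels of an equivalence and its inverse, and put
$$\varepsilon = Q_Y \circ e \circ Q_X, \qquad \varepsilon' = Q_X \circ e' \circ Q_Y.$$
Both lie in $F^3$, by Corollary \ref{Ksplit} and \eqref{sandwich}. Since $e' \circ P_Y \circ e$ is split, \eqref{sandwich} also gives
$$\varepsilon' \circ \varepsilon = Q_X - Q_X \circ (e' \circ P_Y \circ e) \circ Q_X \equiv Q_X \pmod{F^4},$$
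and in the same way $\varepsilon \circ \varepsilon' \equiv Q_Y$. By Lemma \ref{codim3}, we have $\gr^3 K = \CH^3$ on all four products. The leading terms of $\varepsilon$ and $\varepsilon'$ are therefore mutually inverse morphisms between $(X, \Delta_X - \pi_X)$ and $(Y, \Delta_Y - \pi_Y)$. This proves Theorem \ref{motives}.

\begin{remark}\label{sharp}
Let $V$ be the blow-up of an Artin-Mumford double solid \cite{AM} at its ten nodes. By Ingalls-Kuznetsov \cite{IK}, $\D(V)$ has a semiorthogonal decomposition into exceptional objects and an admissible subcategory of the derived category of an Enriques surface. The rationally connected fourfold $V \times \PP^1$ is thus categorically representable in codimension two. It has torsion in $H^3$, and hence no decomposition of the diagonal. So the condition on $H^3$ in (b) cannot be omitted.

Similarly, let $V$ be a very general quartic fourfold, which has no decomposition of the diagonal by Totaro \cite{To}. For $r \geq 2$, the product $V \times \PP^r$ has none either. It is nevertheless rationally connected, has $H^3 = 0$, and is categorically representable in codimension two.
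\end{remark}

\begin{remark}[{\bf Further applications}]\label{applications}
Bernardara-Tabuada \cite{BT} and Gorchinskiy \cite{Go} asked whether a variety whose $K$-motive is a sum of unit motives has an integral Chow motive of Lefschetz type, meaning a sum of powers of $\LL$. For complex fourfolds, the only possible obstruction is the Brauer group.

\begin{corollary}
Let $X$ be a fourfold whose $K$-motive is a sum of unit motives, for example one with a full exceptional collection. Then the integral Chow motive of $X$ is of Lefschetz type if and only if $\Br(X) = 0$.
\end{corollary}

\begin{proof}
By hypothesis $[\OO_{\Delta_X}]$ is split and $K(X)$ is free. Taking Chern characters shows that the rational cohomology of $X$ is algebraic. Hence $b_1 = b_3 = 0$ and $\Br(X) \simeq H^3(X,\ZZ)$, which gives the necessity of the condition. All points have the same class in $K(X)$, so the divisible group of zero-cycles of degree zero is killed by $6$, and vanishes. A torsion line bundle $L$ gives a torsion class $[L] - 1$, and so is trivial. Thus $X$ satisfies $(*)$.

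If $\Br(X) = 0$, the proof of \eqref{chow}, with $P = [\OO_{\Delta_X}]$ and no other terms, shows that $\Delta_X$ is a split cycle. The motive of $X$ is then a direct summand of a sum of powers of $\LL$, and hence is itself such a sum.
\end{proof}

Exceptional objects contribute only split terms to \eqref{factor}. For $X$ as in (a) or (b), the existence of a decomposition of the diagonal therefore depends only on the orthogonal complement of an exceptional collection. In particular, two cubic fourfolds with equivalent Kuznetsov components either both have a decomposition, or neither does. This is an integral complement to the isomorphism of their rational Chow motives proved by Fu-Vial \cite{FV}.

Read in the other direction, Corollary \ref{representable} allows the degeneration method to rule out all decompositions of $\D(X)$ into components of dimension at most $n-2$. One example is the resolution of a very general quartic double solid with seven nodes. It has no decomposition of the diagonal by Voisin \cite{V2}, so it is not categorically representable in codimension two, although its Clemens-Griffiths and Artin-Mumford obstructions vanish. Another is a very general divisor of bidegree $(2,2)$ in $\PP^2 \times \PP^3$. It has no decomposition of the diagonal by Hassett-Pirutka-Tschinkel \cite{HPT}, so it is not categorically representable in codimension two either, although the rational members are dense in this family.
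\end{remark}

\end{document}
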